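\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}

\title{Generalized logarithmic Hardy-Littlewood-Sobolev inequalities\\ with arbitrary potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the external potentials for which a generalized logarithmic Hardy-Littlewood-Sobolev inequality holds, for every coupling constant and in every dimension, without regularity, symmetry or growth assumptions. The criterion is a Morrey bound in the attractive range and the convergence of a capacity integral in the repulsive range. In both ranges the optimal constant is estimated from above and from below. For the potential $a\log(1+|x|^2)$ we obtain the whole range of parameters, including the threshold case left open by J.~Dolbeault, R.~Frank and L.~Jeanjean, and in dimensions $d\ge2$ we settle the existence and uniqueness of optimal functions. For the potential $2a\log_+|x|$ in the plane, we compute the optimal constant on the whole range.
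\end{abstract}

\noindent\emph{Keywords:} logarithmic Hardy-Littlewood-Sobolev inequality; free energy; capacity; Poisson-Boltzmann equation.\quad\emph{MSC 2020:} 26D10; 31B15; 46E35.

\section{Main result and motivation}\label{Sec:Intro}

Fix a dimension $d\ge1$, a \emph{coupling constant} $b\in\R$ and a Borel \emph{external potential} $W:\R^d\to\R\cup\{+\infty\}$ which is finite on a set of positive measure. Set $L(x):=\log(1+|x|^2)$ and let $\X_W$ be the set of the probability densities $f$ such that $f\log f$, $Wf$ and $Lf$ are integrable. We study the inequality
\begin{equation}\label{HLS}
\F[f]:=\int_{\R^d}f\log f\,dx+\int_{\R^d}Wf\,dx-b\iint_{\R^d\times\R^d}f(x)f(y)\log|x-y|\,dx\,dy\ge\C\quad\forall\,f\in\X_W\,.
\end{equation}
Here $\C=\C(W,b):=\inf_{\X_W}\F$ is the optimal constant, and we say that \eqref{HLS} \emph{holds} if $\C>-\infty$. A function of mass $M$ is covered by applying \eqref{HLS} to $f/M$.

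The \emph{potential} and the \emph{energy} of a finite measure $\sigma$, or of a density, are defined by
\[
U_\sigma(x):=\int k(x,y)\,d\sigma(y)\,,\quad I(\sigma):=\int U_\sigma\,d\sigma\,,\quad k(x,y):=\log\frac{\sqrt{1+|x|^2}\,\sqrt{1+|y|^2}}{|x-y|}\ge0\,.
\]
The \emph{capacity} $\Capa(E)$ of a Borel set $E$ is the supremum of $1/I(\sigma)$ over the probability measures with compact support in $E$, and $\Capa(\emptyset)=0$. With $w:=(1+|x|^2)^b\,e^{-W}$, let
\[
K:=\sup_{x\in\R^d,\;r>0}r^{\,b}\int_{B(x,r)}e^{-W}dy\,,\qquad N(\eps):=\inf\Big\{\int_{\R^d\setminus E}w\,dx\;:\;\Capa(E)\le\eps\Big\}\,.
\]

\begin{theorem}\label{Thm:Main}
Let $d$, $b$ and $W$ be as above.
\begin{enumerate}
\item[\rm(i)] If $b<0$, then \eqref{HLS} holds if and only if $K<\infty$, and in that case
\[
-\tfrac12-\log2\le\C+\log K\le|b|\log2\,.
\]
\item[\rm(ii)] If $b=0$, then $\C=-\log\int_{\R^d}e^{-W}dx$.
\item[\rm(iii)] If $b>0$, then \eqref{HLS} holds if and only if
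\begin{equation}\label{Wiener}
\int_0^1\big(\log_+N(\eps)\big)^2\,d\eps<\infty\,,
\end{equation}
and also if and only if there is a probability density $f_\star$ of finite energy such that
\begin{equation}\label{PB}
f_\star=Z_\star^{-1}\,w\,e^{-2bU_{f_\star}}\quad\mbox{for some}\quad Z_\star\in(0,\infty)\,.
\end{equation}
In that case $f_\star$ is unique, $\C=-\log Z_\star-b\,I(f_\star)$, and
\begin{equation}\label{Remainder}
\F[f]-\C=\int_{\R^d}f\log\Big(\frac f{f_\star}\Big)\,dx+b\,I(f-f_\star)\quad\forall\,f\in\X_W\,,
\end{equation}
where both terms are nonnegative. Moreover
\begin{equation}\label{TwoSided}
\Lambda\Big(\frac1{144\,b}\Big)\le-\,\C\le\Lambda\Big(\frac3b\Big)+2\,,\quad\Lambda(\theta):=\inf_{Z>0}\Big\{\log Z+\theta\int_0^\infty\Big(\log_+\frac{N(\eps)}Z\Big)^2d\eps\Big\}\,.
\end{equation}
\end{enumerate}
\end{theorem}

With $W=0$ and $b=-d$, \eqref{HLS} is the logarithmic Hardy-Littlewood-Sobolev inequality of E.~Carlen and M.~Loss \cite{CL} and W.~Beckner \cite{Be}. J.~Dolbeault and X.~Li \cite[Theorem~1]{DL} extended it in the plane to the half-line
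\[
W=2\,\alpha\,L\,,\quad b=2\,(\alpha-1)\,,\quad\alpha\ge0\,,
\]
on which $\C=\alpha-1-\log\pi$ and $\mu:=\pi^{-1}(1+|x|^2)^{-2}$ is optimal. Following them, we call $b<0$ the \emph{attractive range} and $b>0$ the \emph{repulsive range}. For $\alpha\le1$ their inequality interpolates between the classical one and Jensen's inequality. For $\alpha>1$ it is the case $f_\star=\mu$ of \eqref{Remainder}, because $w=\pi\mu$ and $U_\mu\equiv1/2$.

J.~Dolbeault, R.~Frank and L.~Jeanjean \cite[Theorem~3]{DFJ} then considered $W=aL$ in the plane, with independent parameters $a$ and $b$. They decided whether \eqref{HLS} holds except on the \emph{threshold} $b=a-1>0$, which they stated as an open problem. The next result shows that the inequality is true there, although it has no optimal function.

\begin{theorem}\label{Thm:Model}
Let $W=aL$ with $a\in\R$. Then \eqref{HLS} holds if and only if $(a,b)$ belongs to
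\[
\mathcal R_d:=\Big\{(a,b)\;:\;-d\le b\le\min\big\{a-\tfrac d2,\,2a-d\big\}\Big\}\setminus\Big\{\big(\tfrac d2,0\big)\Big\}\,.
\]
Assume that $d\ge2$. In the interior of $\mathcal R_d$ there is exactly one optimal function, and it is radial. On the boundary there is none, except at $(a,b)=(0,-d)$. If $d=2$ and $b=a-1>0$, every minimizing sequence converges in $\mathrm L^1(\R^2)$ to the solution of \eqref{PB}, which satisfies
\begin{equation}\label{Cusp}
f_\star(x)\sim\frac1{2\,\pi\,b\,|x|^2\,(\log|x|)^2}\quad\mbox{as}\quad|x|\to\infty\,.
\end{equation}
\end{theorem}

In the plane, replacing $L$ by the smaller function $2\log_+|x|$ gives a stronger inequality whose optimal constant can be computed on all of $\mathcal R_2$: see Theorem~\ref{Thm:Explicit} in Section~\ref{Sec:Explicit}.

The motivation in \cite{DL} is the planar \emph{drift-diffusion-Poisson} system
\[
\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,\nabla(W+\phi)\big)\,,\quad-\Delta\phi=\pm\,\rho\,.
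\]
At mass $M$, its free energy is $M\,\F[\rho/M]+M\log M$ with $b=\pm M/(4\pi)$, and \eqref{PB} is the Poisson-Boltzmann equation for its stationary states. In the repulsive case with $W=2\beta L$, the free energy is bounded from below if $\beta\ge1+\frac M{8\pi}$ by \cite{DL}. By Theorem~\ref{Thm:Model}, the exact condition is $\beta\ge\frac12+\frac M{8\pi}$. More generally, one asks for the weakest growth of $W$ which confines a repulsive charge. The answer is as follows.

\begin{corollary}\label{Cor:Growth}
Let $b>0$ and $Q(R):=\int_{1/R<|x|<R}(1+|x|^2)^b\,e^{-W}dx$. Then \eqref{HLS} holds if
\begin{equation}\label{Growth}
\int_2^\infty\Big(\frac{\log_+Q(R)}{\log R}\Big)^2\,\frac{dR}R<\infty\,.
\end{equation}
If $d\ge2$ and $W$ is radial, this condition is also necessary.
\end{corollary}

For instance, if $d\ge2$ and $W=(b+\frac d2)\,L-L^\gamma$ with $0<\gamma<1$, then $\log Q(R)\sim(2\log R)^\gamma$, so that \eqref{HLS} holds if and only if $\gamma<1/2$. The true borderline thus lies below the threshold potential, by an unbounded amount.

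\medskip Several earlier results are close to Theorem~\ref{Thm:Main}. On the dual side of (i), endpoint Moser-Trudinger inequalities for measures with $\nu(B(x,r))\le C\,r^s$ on bounded domains are due to A.~Cianchi \cite{Ci} and to L.~Fontana and C.~Morpurgo \cite{FM}. The role of this growth condition is therefore known, and the contribution of (i) is a characterization on the whole space with explicit, dimension-free bounds. Sharp inequalities with power weights appear in \cite{DFJ} and, for $d=1$, in \cite{LW}.

In the repulsive range, R.~Berman \cite{B} proved existence and uniqueness of the minimizer on compact K\"ahler manifolds when the reference measure is a probability measure of finite energy. See \cite{AS} for strongly confining potentials in $\R^d$. The point of (iii) is that $w\,dx$ may have infinite mass, even locally. Infinite reference measures and profiles like \eqref{Cusp} are familiar for metrics with cusps \cite{HT,BG}, but we are not aware of an earlier necessary and sufficient condition for general $W$. Improvements of another kind, under constraints or by stability terms, can be found in \cite{Ca,GKSV,GLWY}.

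We do not obtain a closed formula for $\C(aL,b)$ at a general point of $\mathcal R_d$. In the plane, Theorem~\ref{Thm:Explicit} determines it within $a\log2$. The numerical constants in Theorem~\ref{Thm:Main} are not claimed to be optimal. However, $\frac12+\log2\approx1.193$ cannot be replaced in (i) by a number less than $\log\pi\approx1.145$, as shown by the Cauchy density when $d=1$, $W=0$ and $b=-1$.

\section{Proof of the main result}\label{Sec:Proof}

In the attractive range we slice $f$ along the level sets of $fe^W$, as in O'Neil's lemma (see \cite{FM}), which leaves an inequality in one variable. In the repulsive range we solve \eqref{PB} on an exhausting sequence of sets, and then estimate the capacity of the level sets of $U_{f_\star}$. We begin with three observations.

\medskip\noindent\emph{Truncation.} From $uv\le u\log_+u+e^v$ for $u,v\ge0$, we get
\begin{equation}\label{Young}
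\sup_{x\in\R^d}\int f(y)\log_+\frac1{|x-y|}\,dy\le2\int f\log_+f\,dy+C_d\,.
\end{equation}
Since $2\log_+|x-y|\le L(x)+L(y)$, all integrals in \eqref{HLS} converge absolutely on $\X_W$. Also $I(f)<\infty$, and
\begin{equation}\label{Split}
\F[f]=\int f\log\Big(\frac fw\Big)\,dx+b\,I(f)\,.
\end{equation}
Let $A_n:=\{|x|\le n,\ |W|\le n\}$, with $n$ so large that $|A_n|>0$. The \emph{truncations} of a density $f$ are $f^{(n)}:=f\,\ind_{S_n}/\int_{S_n}f$, where $S_n:=A_n\cap\{f\le n\}$. If $f\in\X_W$, then $\F[f^{(n)}]\to\F[f]$ by dominated convergence. So $\C$ is the infimum of $\F$ over the bounded densities which vanish outside some $A_n$. Jensen's inequality on $A_n$ now gives (ii).

\medskip\noindent\emph{Positivity of the energy.} We use the inverse stereographic projection $\xi:\R^d\to\mathbb S^d$, as is customary for weakly confining potentials \cite{Ha}. We have
\[
k(x,y)=\log\frac2{|\xi(x)-\xi(y)|}=\frac{\log2}2+\lim_{r\to1_-}\sum_{n\ge1}\frac{r^n}{2n}\,\big(\xi(x)\cdot\xi(y)\big)^n\,.
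\]
The convergence is monotone where $\xi(x)\cdot\xi(y)\ge0$ and bounded elsewhere. Hence
\begin{equation}\label{Series}
I(\sigma)=\frac{\log2}2\,\sigma(\R^d)^2+\sum_{n\ge1}\frac1{2n}\,\Big|\int\xi^{\otimes n}\,d\sigma\Big|^2
\end{equation}
for all finite nonnegative measures and, by polarization, for differences of such measures of finite energy. Thus $I$ is a nonnegative quadratic form, whose bilinear form we denote by $I(\cdot,\cdot)$. By Fatou's lemma, it is lower semicontinuous under $\mathrm L^1$ convergence. We also read from \eqref{Series} that $\Capa(\R^d)\le2/\log2<3$, so the nonincreasing function $N$ vanishes on $[3,\infty)$.

\medskip\noindent\emph{Capacity.} If $\sigma\ge0$ has finite energy, the definition of $\Capa$ and inner regularity give
\begin{equation}\label{MassCap}
\sigma(E)^2\le\Capa(E)\,I(\sigma|_E)\,.
\end{equation}
We also need a capacitary strong type inequality. Such estimates are due to V.~Maz'ya and K.~Hansson, see \cite[Chapter~7]{AH}, and we adapt the classical argument to the kernel $k$.

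\begin{lemma}\label{Lem:Strong}
If $g\ge0$ is integrable and has finite energy, then $\int_0^\infty2\,t\,\Capa(\{U_g>t\})\,dt\le36\,I(g)$.
\end{lemma}

\begin{proof}
For finitely many $j\in\mathbb Z$, take compact sets $F_j\subset\{U_g>2^j\}$ with $c_j:=\Capa(F_j)>0$. Since $k$ is lower semicontinuous, $I$ has a minimizer $\tau_j$ among probability measures on $F_j$. The first variation gives $U_{\tau_j}=1/c_j$ $\tau_j$-almost everywhere, hence $U_{\tau_j}\le1/c_j$ on the support of $\tau_j$.

Given $x\in\R^d$, let $x'$ be a point of this support which minimizes $|\xi(x)-\xi(x')|$. For $y$ in the support we have $|\xi(x')-\xi(y)|\le2\,|\xi(x)-\xi(y)|$, that is, $k(x,y)\le k(x',y)+\log2$. So $\sigma_j:=c_j\tau_j$ satisfies $U_{\sigma_j}\le1+c_j\log2\le3$ everywhere. With $\sigma:=\sum_j2^j\sigma_j$ and $S:=\sum_j4^jc_j$, we obtain
\[
I(\sigma)\le2\sum_j\sum_{i\le j}2^{i+j}\,3\,c_j\le12\,S\,,\qquad S\le I(g,\sigma)\le\sqrt{12\,S\,I(g)}\,.
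\]
Therefore $\sum_{j\in\mathbb Z}4^j\Capa(\{U_g>2^j\})\le12\,I(g)$. The integral in the statement is at most three times this sum.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}, attractive range]
Let $s:=-b>0$ and $d\nu:=e^{-W}dx$.

\smallskip\noindent1) Take $A=B(x,r)\cap A_n$ with $\nu(A)>0$, and $f=e^{-W}\ind_A/\nu(A)$. Then $\C\le\F[f]\le-\log\nu(A)+s\log(2r)$. Letting $n\to\infty$ and optimizing over the ball gives $\C\le-\log K+s\log2$. In particular $\C=-\infty$ if $K=\infty$.

\smallskip\noindent2) Assume that $K<\infty$, and let $f$ be a bounded probability density vanishing outside some $A_n$. Define
\[
h:=f\,e^W\,,\quad H_u:=\{h>u\}\,,\quad q(u):=\nu(H_u)\,,\quad P(u):=\int_u^\infty q(v)\,dv\,.
\]
The function $q$ is bounded with bounded support, $P(0)=1$, and $f\,dx=\int_0^\infty\nu|_{H_u}\,du$. Moreover
\begin{equation}\label{Ent}
\int f\log f\,dx+\int Wf\,dx=\int h\log h\,d\nu=1+\int_0^\infty q(u)\log u\,du\,.
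\end{equation}
Set $\ell(x,y):=-\log(K\,|x-y|^s)$. By definition of $K$, we have $\nu(\{y:K\,|x-y|^s<\tau\})\le\tau$ for all $x$ and $\tau>0$. If $q(u)>0$, it follows that
\[
\int_{H_u}\big(\ell(x,y)+\log q(u)\big)\,d\nu(y)\le\int_0^\infty\nu\big(\{y:K\,|x-y|^s<q(u)\,e^{-t}\}\big)\,dt\le q(u)\,.
\]
We integrate over $x\in H_v$ and over $0<u<v$, and use the symmetry of $\ell$. Since $\int_0^\infty2\,q\,P\,du=1$, this yields
\begin{equation}\label{Slice}
\iint\ell(x,y)\,f(x)f(y)\,dx\,dy\le1-2\int_0^\infty q\,P\log q\,du\,.
\end{equation}

\smallskip\noindent3) Where $q>0$, apply $\log z\le z-1$ with $z=\frac{1-P}{2\,u\,q}$ and multiply by $2\,q\,P$:
\[
2\,q\,P\,\big(\log(1-P)-\log2-\log u-\log q\big)\le\frac{P\,(1-P)}u-2\,q\,P\,.
\]
As $P'=-q$, a change of variables and an integration by parts give
\[
\int_0^\infty2\,q\,P\log(1-P)\,du=-\frac32\,,\qquad\int_0^\infty\frac{P\,(1-P)}u\,du=\int_0^\infty q\,(1-2P)\log u\,du\,.
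\]
There is no boundary term because $1-P(u)=O(u)$ and $P$ has bounded support. Consequently
\[
-2\int_0^\infty q\,P\log q\,du\le\int_0^\infty q\log u\,du+\frac12+\log2\,.
\]
With \eqref{Ent} and \eqref{Slice}, this is $\F[f]\ge-\log K-\frac12-\log2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Main}, repulsive range]
Let $J(Z):=\int_0^\infty\big(\log_+(N(\eps)/Z)\big)^2d\eps$. Since $N$ is nonincreasing and vanishes on $[3,\infty)$, the finiteness of $J(Z)$ does not depend on $Z$ and is equivalent to \eqref{Wiener}.

\smallskip\noindent1) \emph{A solution of \eqref{PB} gives the inequality.} Let $g$ be a probability density of finite energy such that $g=Z^{-1}\,w\,e^{-2bU_g}\,\ind_A$ for some Borel set $A$. If $f\in\X_W$ vanishes outside $A$, then
\[
\int f\log\Big(\frac fg\Big)\,dx=\int f\log\Big(\frac fw\Big)\,dx+\log Z+2\,b\,I(f,g)\,.
\]
By \eqref{Split}, this means that
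\begin{equation}\label{Identity}
\F[f]=-\log Z-b\,I(g)+\int f\log\Big(\frac fg\Big)\,dx+b\,I(f-g)\,.
\end{equation}
Take $A=\R^d$. The last two terms are nonnegative, and they tend to $0$ along the truncations $f=g^{(n)}\in\X_W$. Hence $\C=-\log Z-b\,I(g)$ and \eqref{Remainder} holds. By Pinsker's inequality $\int f\log(f/g)\,dx\ge\frac12\,\|f-g\|_1^2$, every minimizing sequence converges to $g$ in $\mathrm L^1$. In particular $g$ is unique.

\smallskip\noindent2) \emph{The inequality gives a solution of \eqref{PB}.} For a probability density $f$ on $A_n$, set
\[
\mathsf Tf:=\frac{w\,e^{-2bU_f}\,\ind_{A_n}}{\int_{A_n}w\,e^{-2bU_f}\,dx}\,.
\]
On $A_n$, the weight $w$ lies between two positive constants. Moreover $U_f\ge0$, and $\int_{|x|\le n}U_f\,dx\le\kappa_n:=\sup_y\int_{|x|\le n}k(x,y)\,dx<\infty$. By Jensen's inequality, the denominator is bounded from below, so $\mathsf Tf\le C_n$ with $C_n$ independent of $f$. Thus $\mathsf T$ maps the closed convex subset of $\mathrm L^2(A_n)$ made of the probability densities bounded by $C_n$ into itself. It is continuous and compact, because $k\in\mathrm L^2(A_n\times A_n)$ and $U\mapsto e^{-2bU}$ is Lipschitz on $[0,\infty)$. Schauder's theorem provides $f_n\in\X_W$ with
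\[
f_n=Z_n^{-1}\,w\,e^{-2bU_{f_n}}\,\ind_{A_n}\,.
\]
By \eqref{Identity}, $e_n:=\F[f_n]=-\log Z_n-b\,I(f_n)$ is the minimum of $\F$ among densities vanishing outside $A_n$. So $e_n$ decreases to $\C$. Again by \eqref{Identity},
\[
\tfrac12\,\|f_n-f_m\|_1^2+b\,I(f_n-f_m)\le e_n-e_m\quad\mbox{if}\quad m>n\,.
\]
Assume that $\C>-\infty$. Then $f_n$ converges in $\mathrm L^1$ to a probability density $f_\star$, and $I(f_n)$ is bounded. By lower semicontinuity, $I(f_\star)<\infty$ and $b\,I(f_n-f_\star)\le e_n-\C\to0$. Hence $I(f_n)\to I(f_\star)$, and $Z_n$ has a limit $Z_\star\in(0,\infty)$. Finally $U_{f_n}\to U_{f_\star}$ in $\mathrm L^1_{\rm loc}$, since each $\kappa_n$ is finite. Passing to the limit almost everywhere along a subsequence gives \eqref{PB}.

\smallskip\noindent3) \emph{Condition \eqref{Wiener} is necessary.} By \eqref{PB}, we have $\int_{\{U_{f_\star}\le t\}}w\,dx\le Z_\star\,e^{2bt}$. Thus $N(\eps)\le Z_\star\,e^{2bt}$ whenever $\eps\ge\Capa(\{U_{f_\star}>t\})$. By Lemma~\ref{Lem:Strong},
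\[
J(Z_\star)=4\,b^2\int_0^\infty2\,t\,\big|\{\eps>0:N(\eps)>Z_\star\,e^{2bt}\}\big|\,dt\le144\,b^2\,I(f_\star)\,.
\]
This proves \eqref{Wiener}. Since $-\C=\log Z_\star+b\,I(f_\star)$, it also proves the first inequality in \eqref{TwoSided}.

\smallskip\noindent4) \emph{Condition \eqref{Wiener} is sufficient.} Assuming \eqref{Wiener}, we prove that $-\C\le\log Z+\frac3b\,J(Z)+2$ for all $Z>0$. After adding $\log Z$ to $W$, we may take $Z=1$. For $\delta>0$ and $j\ge0$, set
\[
\eps_j:=\big|\{\eps>0:\log N(\eps)\ge2^j\}\big|+\delta\,8^{-j}\,,\quad\mbox{so that}\quad\sum_{j\ge0}4^j\eps_j\le\frac43\,J(1)+2\,\delta\,.
\]
By monotonicity, $\log N(\eps_j)<2^j$. So there is a Borel set $E_j$ with $\Capa(E_j)\le\eps_j$ and $\int_{\R^d\setminus E_j}w\,dx\le e^{2^j}$. Consider the disjoint sets
\[
D_{-1}:=\R^d\setminus\bigcup_{i\ge0}E_i\,,\qquad D_j:=E_j\setminus\bigcup_{i>j}E_i\quad(j\ge0)\,,
\]
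and let $D$ be their union. Define $\psi:=0$ on $D_{-1}$ and $\psi:=3\cdot2^j$ on $D_j$ for $j\ge0$. As $D_j\cap E_{j+1}=\emptyset$,
\[
\int_Dw\,e^{-\psi}\,dx\le e+\sum_{j\ge0}e^{-2^j}<e^2\,.
\]
Let $f\in\X_W$. By \eqref{MassCap}, $\sum_j\int_{E_j}f\,dx\le\sum_j\sqrt{\eps_j\,I(f)}<\infty$. By the Borel-Cantelli lemma, $f$ vanishes almost everywhere outside $D$. With $p_j:=\int_{D_j}f\,dx$, \eqref{MassCap} and $k\ge0$ give
\[
\sum_{j\ge0}\frac{p_j^2}{\eps_j}\le\sum_{j\ge0}I(f\,\ind_{D_j})\le I(f)\,.
\]
It follows that
\[
\int\psi f\,dx=\sum_{j\ge0}3\cdot2^jp_j\le\sum_{j\ge0}\Big(\frac{b\,p_j^2}{\eps_j}+\frac9{4\,b}\,4^j\eps_j\Big)\le b\,I(f)+\frac3b\,J(1)+\frac{9\,\delta}{2\,b}\,.
\]
Jensen's inequality gives $\int f\log(f/w)\,dx+\int\psi f\,dx\ge-2$. Using \eqref{Split} and letting $\delta\to0$, we conclude that $\F[f]\ge-2-\frac3b\,J(1)$.
\end{proof}

\section{Consequences}\label{Sec:Csq}

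If $d\ge2$, then $\log|x|$ is subharmonic. The mean of $\log|x-y|$ over the directions of $x$ and $y$ is therefore at least $\log\max\{|x|,|y|\}$, with equality if $d=2$ by Newton's theorem. The corresponding mean $\bar k$ of $k$ satisfies
\begin{equation}\label{kbar}
0\le\bar k(x,y)\le\tfrac12\,L(x)+\tfrac12\,L(y)-\log\max\{|x|,|y|\}\le\log2+\min\big\{\big|\log|x|\big|,\big|\log|y|\big|\big\}\,.
\end{equation}

\subsection{Proof of Corollary~\ref{Cor:Growth}}

Let $R>2$. If $|x|,|y|\ge R$, or if $|x|,|y|\le1/R$, then $k(x,y)\ge\log(R/2)$. A probability measure on the complement of $\{1/R<|x|<R\}$ thus has energy at least $\frac12\log(R/2)$. Hence
\[
N\Big(\frac2{\log(R/2)}\Big)\le Q(R)\,,
\]
and \eqref{Growth} implies \eqref{Wiener} by a change of variables.

Conversely, let $d\ge2$ and let $W$ be radial. For $1/R<r<R$, the uniform probability measure $\sigma_r$ on $\{|x|=r\}$ satisfies $I(\sigma_r)\le\log(r+1/r)\le\log(2R)$ by \eqref{kbar}. If $\Capa(E)\le1/(4\log(2R))$, then \eqref{MassCap} gives $\sigma_r(E)\le1/2$ for all these $r$. Integrating in polar coordinates, we find
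\[
N\Big(\frac1{4\log(2R)}\Big)\ge\frac12\,Q(R)\,,
\]
so that \eqref{Wiener} implies \eqref{Growth}.\qed

\subsection{Proof of Theorem~\ref{Thm:Model}}

Here $w=(1+|x|^2)^{b-a}$. The set $\X:=\X_{aL}$ does not depend on $a$. Since $-f\log f\le d\,Lf+e^{-dL}$, it consists of the probability densities with $f\log_+f$ and $Lf$ integrable.

\medskip\noindent$\bullet$ \textit{\textbf{The range of the parameters.}} Let $b=-s<0$. Small and large balls centered at the origin show that $K<\infty$ requires $d-2a\le s\le d$. Conversely, this condition gives $e^{-W}\le|x|^{s-d}$, hence $K<\infty$. If $b=0$, the condition is $a>d/2$ by (ii).

Let $b>0$. If $a-b\ge d/2$, then $Q(R)=O(\log R)$ and \eqref{Growth} holds. If $a-b<d/2$, then $Q(R)$ grows like a power of $R$ and \eqref{Growth} fails, which is conclusive when $d\ge2$. When $d=1$, the uniform probability measure on $(R,2R)$ has energy $\log R+O(1)$. By \eqref{MassCap}, we get $N(1/(4\log R+C))\ge c\,R^{1+2b-2a}$ for large $R$, and \eqref{Wiener} fails. The three cases together describe $\mathcal R_d$.

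\medskip\noindent$\bullet$ \textit{\textbf{Reduction to radial functions.}} From now on $d\ge2$. Let $W=\omega(\log|x|^2)$ with $\omega$ nondecreasing and $0\le W\le CL$. If $b\ge0$, averaging $f$ over rotations does not increase $\F$, by the convexity of both terms in \eqref{Split}. If $b<0$, the symmetric decreasing rearrangement $f^*$ satisfies $\F[f^*]\le\F[f]$, by the Hardy-Littlewood and Riesz inequalities \cite[Theorems~3.4 and~3.7]{LL}. The latter is applied to the kernel $(\tau-\log|x|)_+$ with $\tau\to\infty$. If $\omega$ is strictly increasing and $f\ne f^*$, then $\int Wf^*\,dx<\int Wf\,dx$, so that $\F[f^*]<\F[f]$.

For a radial $f\in\X$, let $g(t):=\frac12\,|\mathbb S^{d-1}|\,e^{dt/2}f(e^{t/2})$ be the density of $t=\log|x|^2$, and let $G(t):=\int_{-\infty}^tg$. By \eqref{Young}, $\int|t|\,g\,dt<\infty$. In these variables,
\begin{equation}\label{Radial}
\F[f]=-\log\frac{|\mathbb S^{d-1}|}2+\int_\R\Big(\log g+\omega-\frac{d+b}2\,t\Big)\,g\,dt-b\iint_{\R^2}\varphi(|t-t'|)\,g(t)\,g(t')\,dt\,dt'\,,
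\end{equation}
where $\varphi(2\tau)$ is the mean of $\frac12\,u(\tau,\theta)$ with respect to $\sin^{d-2}\theta\,d\theta$ on $(0,\pi)$, and $u(\tau,\theta):=\log(2\cosh\tau-2\cos\theta)$. If $d=2$, then $\varphi(\tau)=\tau/4$. In general $\varphi$ is convex on $(0,\infty)$. Indeed $u$ is harmonic in $(\tau,\theta)$, so an integration by parts gives
\[
\frac{d^2}{d\tau^2}\int_0^\pi u\,\sin^{d-2}\theta\,d\theta=(d-2)\int_0^\pi\frac{\sin^{d-2}\theta\,\cos\theta}{\cosh\tau-\cos\theta}\,d\theta\ge0\,,
\]
where the sign is seen by pairing $\theta$ with $\pi-\theta$.

\medskip\noindent$\bullet$ \textit{\textbf{The interior of $\mathcal R_d$.}} Here $a>0$ and $a-b>d/2$, so $w$ and $Lw$ are integrable. If $b=0$, the only optimal function is $w/\int w\,dx$. If $b>0$, then $f_\star\le w/Z_\star$ belongs to $\X$ and is the only optimal function by \eqref{Remainder}. It is radial by uniqueness.

Let $b<0$ and take a radial minimizing sequence $(f_n)$. For small $\delta>0$ we can write $(a,b)=(1-\delta)\,(a',b')+\delta\,(d+1,0)$ with $(a',b')\in\mathcal R_d$. As $\F$ is affine in $(a,b)$, the quantity $\int f_n\log f_n\,dx+(d+1)\int Lf_n\,dx$ is bounded from above. Hence $\int Lf_n\,dx$ and $\int f_n\log_+f_n\,dx$ are bounded, and so is $\int|\log|x||\,f_n\,dx$ by \eqref{Young}. By the Dunford-Pettis theorem, a subsequence converges weakly in $\mathrm L^1$ to a radial $f\in\X$, and then $f_n\otimes f_n\rightharpoonup f\otimes f$.

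By \eqref{kbar}, $\bar k^2\le2+2\,|\log|x||\,|\log|y||$. So $\iint\bar k^2\,f_n\otimes f_n$ is bounded, and truncating $\bar k$ shows that $I(f_n)\to I(f)$. Since $w$ is integrable, the first term in \eqref{Split} is weakly lower semicontinuous. Thus $f$ is optimal.

For uniqueness we use R.~McCann's displacement convexity \cite{Mc}, in the variable $t$. Let $f_0$ and $f_1$ be optimal. Both are radial and nonincreasing, so each $g_i$ is locally bounded and locally bounded away from zero in the interior of its support, which is an interval. The inverse functions $T_i:=G_i^{-1}$ are therefore increasing and locally bi-Lipschitz on $(0,1)$, and $T_i$ and $\log T_i'$ are integrable. The same is true of $\frac12\,(T_0+T_1)$, which thus corresponds to a radial element of $\X$. In terms of $T=G^{-1}$, and up to an additive constant, \eqref{Radial} reads
\[
\int_0^1\Big(-\log T'+a\log\big(1+e^T\big)-\frac{d+b}2\,T\Big)\,dm+2\,|b|\iint_{0<m'<m<1}\varphi\big(T(m)-T(m')\big)\,dm\,dm'\,.
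\]
This is strictly convex in $T$ because $a>0$. Hence $T_0=T_1$ and $f_0=f_1$.

\medskip\noindent$\bullet$ \textit{\textbf{The boundary of $\mathcal R_d$.}} At $(0,-d)$, optimal functions exist by \cite{CL,Be}. At all other points $a>0$. With $f_\lambda:=\lambda^{-d}f(\cdot/\lambda)$,
\[
\F[f_\lambda]=\mbox{const}-(d+b)\log\lambda+a\int\log\big(1+\lambda^2|x|^2\big)\,f\,dx\,.
\]
This is strictly increasing in $\lambda$ if $b=-d$, and strictly decreasing if $b=2a-d$, as noticed in \cite{DFJ} for $d=2$. So no $f$ is optimal in these two cases.

There remains the threshold $b=a-d/2>0$. By \eqref{Remainder}, an optimal function has to be $f_\star$, which is radial by uniqueness. If $f_\star\in\X$, then \eqref{kbar} gives $U_{f_\star}\le\log2+\int|\log|y||\,f_\star\,dy<\infty$ everywhere. Then $f_\star\ge c\,(1+|x|^2)^{-d/2}$ by \eqref{PB}, which contradicts the integrability of $f_\star$.

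Finally let $d=2$ and $b=a-1>0$. The convergence of minimizing sequences was shown in Step~1 of the repulsive range. Let $g$ and $G$ be associated with $f_\star$, and set $\zeta:=e^t/(1+e^t)$ and $m:=1-G$. By Newton's theorem, $\frac d{dt}U_{f_\star}=\frac12\,(\zeta-G)$, while \eqref{PB} reads $g=\pi\,Z_\star^{-1}\,\zeta\,e^{-2bU_{f_\star}}$. Hence $h:=g\,\zeta^{-1-b}$ solves $h'=-b\,m\,h$. As $t\to\infty$ we have $h\sim g$, so the decreasing function $h$ tends to $0$, and
\[
g(t)\sim h(t)=b\int_t^\infty m\,h\sim b\int_t^\infty m\,g=\frac b2\,m(t)^2\,.
\]
Therefore $(1/m)'=g/m^2\to b/2$. This gives $m\sim2/(b\,t)$ and $g\sim2/(b\,t^2)$, which is \eqref{Cusp}.\qed

\subsection{Explicit optimal constants in the plane}\label{Sec:Explicit}

The function $2\log_+|x|$ satisfies $0\le L-2\log_+|x|\le\log2$. The potentials $aL$ and $2a\log_+|x|$ therefore have the same range of parameters $\mathcal R_2$. Let $\Phi(z):=z\log z$, with $\Phi(0)=0$.

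\begin{theorem}\label{Thm:Explicit}
Let $d=2$ and $(a,b)\in\mathcal R_2$ with $b\ne0$. The optimal constant in \eqref{HLS} for $W=2\,a\log_+|x|$ is
\[
\mathsf c(a,b):=-1-\log\pi+\frac2b\,\Big[\Phi\big(1+\tfrac b2\big)+\Phi\big(a-1-\tfrac b2\big)+\Phi\big(a-\tfrac b2\big)-\Phi(a)-\Phi(a-1-b)\Big]\,.
\]
It is achieved in the interior of $\mathcal R_2$. As a consequence, $\mathsf c(a,b)\le\C(aL,b)\le\mathsf c(a,b)+a\log2$.
\end{theorem}

For $b=-2$ the formula gives the classical constant $-1-\log\pi$. For $b=2a-2$ it gives $-\log\frac{e\,\pi}{1-a}$, in agreement with \cite{DFJ}. On the threshold,
\[
\mathsf c(b+1,b)=-1-\log\pi+\frac2b\,\Big[2\,\Phi\big(1+\tfrac b2\big)+\Phi\big(\tfrac b2\big)-\Phi(1+b)\Big]\,.
\]
The proof works with the distribution function of the mass, in the spirit of the radial transport argument of V.~Calvez and J.~Carrillo \cite{CC}.

\begin{proof}
The case $(a,b)=(0,-2)$ is the classical inequality \cite{CL,Be}, so let $a>0$. It is enough to consider radial functions, for which \eqref{Radial} becomes
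\[
\F[f]=-\log\pi+\int_\R\big(\log g+a\,t_+-(1+b\,G)\,t\big)\,g\,dt\,.
\]
Set $m_0:=1-\frac{2+b}{2a}\in[0,1]$ and $\Psi(m):=m+\frac b2\,m^2-a\,(m-m_0)_+$, that is,
\[
\Psi(m)=m\,\big(1+\tfrac b2\,m\big)\ \mbox{ on }[0,m_0]\,,\qquad\Psi(m)=(1-m)\,\big(a-1-\tfrac b2\,(1+m)\big)\ \mbox{ on }[m_0,1]\,.
\]
The affine function $a-1-\frac b2\,(1+m)$ is nonnegative at $m=0$ and $m=1$, and it is not identically zero because $(a,b)\ne(1,0)$. So $\Psi$ is Lipschitz, positive on $(0,1)$ and zero at both ends, and $\log\Psi$ is integrable. Since $t_+\ge t\,\ind_{G>m_0}$,
\[
\int_\R\big(a\,t_+-(1+b\,G)\,t\big)\,g\,dt\ge-\int_\R t\,\big(\Psi(G)\big)'\,dt=\int_\R\Psi(G)\,dt\,.
\]
The boundary terms vanish because $g$ has a finite first moment. Using $\Psi(G)\ge g+g\log(\Psi(G)/g)$, we obtain
\begin{equation}\label{Calib}
\F[f]\ge1-\log\pi+\int_0^1\log\Psi(m)\,dm\,.
\end{equation}
To compute the integral, let $D:=a-\frac b2$ and $\eta:=\Phi(m_0)+\Phi(1-m_0)$. We have $1+\frac b2\,m_0=D\,(1-m_0)$ and $a-1-\frac b2\,(1+m_0)=D\,m_0$, so that
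\[
\int_0^1\log\Psi\,dm=\eta-2+\frac2b\,\Big[\Phi\big(D\,(1-m_0)\big)+\Phi(D\,m_0)-\Phi(a-1-b)\Big]\,.
\]
The identity $\Phi(z\,m_0)+\Phi(z\,(1-m_0))=\Phi(z)+z\,\eta$, used with $z=D$ and then with $z=a$, shows that the right-hand side of \eqref{Calib} is $\mathsf c(a,b)$.

Equality holds in \eqref{Calib} if $G'=\Psi(G)$ and $G(0)=m_0$. In the interior of $\mathcal R_2$ we have $0<m_0<1$, $\Psi'(0)=1$ and $\Psi'(1)=1+b-a<0$. The solution of this equation, which is logistic on each half-line, then tends exponentially to $0$ at $-\infty$ and to $1$ at $+\infty$. It defines a function $f\in\X$ with $\F[f]=\mathsf c(a,b)$.

Now let $p\in\mathcal R_2$ be a boundary point, $p'$ an interior point, and $p_\lambda:=(1-\lambda)\,p+\lambda\,p'$. The optimal constant is concave in $(a,b)$, as an infimum of affine functions. For small $\lambda>0$ we get $(1-\lambda)\,\C(p)+\lambda\,\C(p')\le\C(p_\lambda)=\mathsf c(p_\lambda)$. Since $b\ne0$ at $p$, the function $\mathsf c$ is continuous there. Letting $\lambda\to0$ gives $\C(p)\le\mathsf c(p)$.
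\end{proof}

\end{document}
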